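# Cutoff and limit profiles for cut-and-paste chains without a density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane's paintbox chain on partitions with at most $k$ blocks has a unique stationary law. Cutoff and a Gaussian profile are known when the random stochastic matrix driving the chain has a density satisfying an integrability condition. We remove the density assumption. We determine the limit of $t_{\rm mix}/\log n$ for every ergodic exchangeable consistent chain on colorings or on partitions with at most $k$ blocks. Under a logarithmic second-moment condition, we classify the limit profiles on partitions. The window is bounded or the profile is Gaussian, except for one family at $k=4$, whose profile is the tail of a maximum of three Gaussians. The main tool is a central limit theorem for products of random matrices that need not be invertible.

## 1. Introduction

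### 1.1 The chains

Fix $k\ge2$. Let $S,S_1,S_2,\dots$ be i.i.d. random $k\times k$ row-stochastic matrices, and put $Q_t=S_1\cdots S_t$. The *coloring chain* on $[k]^n$ has $t$-step kernel
$$K_n^t(x,y)=\mathbb E\prod_{i=1}^nQ_t(x_i,y_i).$$
Call $S$ *row–column exchangeable* if $PSP'$ has the law of $S$ for all permutation matrices $P,P'$. In that case, forgetting the colors gives the *partition chain* on partitions of $[n]$ with at most $k$ blocks. Crane [2] proved that every exchangeable, consistent discrete-time chain on these spaces has this form.

The *$\varrho_\nu$-chain* of [1] is the partition chain in which the rows of $S$ are independent, each a uniformly permuted sample from a law $\nu$ on the ranked $k$-simplex.

Write $d_n(t)$ for the worst-case total variation distance to stationarity, and $t_{\rm mix}^{(n)}(\varepsilon)=\min\{t:d_n(t)\le\varepsilon\}$.

Let $V$ be the space of row vectors in $\mathbb R^k$ with sum zero, with the $\ell^1$ norm $|\cdot|$. The operator norm $\|Q\|$ of a stochastic matrix on $V$ is the largest total variation distance between two of its rows. Put
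$$L_t=-\log\|Q_t\|,\qquad \gamma=\lim_{t\to\infty}\frac{L_t}{t}\in[0,\infty],\qquad m_n=\frac{\log n}{2\gamma}.$$
The limit exists almost surely and is deterministic, by Kingman's subadditive ergodic theorem.

### 1.2 Previous results

* Crane [1] proved that the $\varrho_\nu$-chain has a unique stationary law if $\nu\neq\delta_{(1,0,\dots,0)}$.
* Crane and Lalley [3] proved $O(\log n)$ mixing under a contraction hypothesis. They proved cutoff at $m_n$ when $S$ has a Lebesgue density in $L^p$ for some $p>1$.
* Feng and Paguyo [4, Theorem 1.1 and Remark 4.2] proved a Gaussian profile with window $\sqrt{\log n}$ when $S$ has a Lebesgue density and $\mathbb E\log^2|\det S|<\infty$. This extends a result of Nestoridi and Sly for a binary Dirichlet chain. They also treat prescribed initial states, whereas we study only the worst case.

### 1.3 New results

We begin with the ergodicity criterion. It is closely related to the collapse criterion in [3].

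**Proposition 1.** *A coloring or partition chain has a unique stationary law for every $n$ if and only if $\gamma>0$. For a partition chain, this holds unless $S$ is almost surely a permutation matrix.*

Assume $\gamma>0$. Then the matrix $\mathbb ES$ has a single recurrent class $\mathcal R$. Let $\mathcal T=[k]\setminus\mathcal R$ be the set of transient colors, which is empty for partition chains. Define
$$\tau(Q)=\max_iQ(i,\mathcal T),\qquad G(Q)=\max\{\|Q\|^2,\tau(Q)\},\qquad G_t=G(Q_t).$$
Almost surely $S(i,\mathcal T)=0$ for $i\in\mathcal R$. Hence $G$ is submultiplicative on our products, and $G_t\le\|Q_t\|$. Put
$$\beta=\lim_{t\to\infty}\frac{-\log G_t}{t}\in[\gamma,2\gamma],\qquad N_n=\min\{t:G_t\le1/n\}.$$
When $\mathcal T=\emptyset$, we have $\beta=2\gamma$.

**Theorem A (all ergodic chains).** *Consider any coloring or partition chain with $\gamma>0$.*

1. *For every $\varepsilon>0$ there is $K$ such that, for all $n\ge k$ and $t\ge0$,*
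$$\mathbb P(N_n>t+K)-\varepsilon\le d_n(t)\le\mathbb P(N_n>t-K)+\varepsilon .$$
2. *For every $\varepsilon\in(0,1)$, $t^{(n)}_{\rm mix}(\varepsilon)/\log n\to1/\beta$. Thus the chain either has cutoff at $(\log n)/\beta$ or mixes in time $o(\log n)$.*
3. *If $\mathbb P(G_t=0)>0$ for some $t$, then each $t^{(n)}_{\rm mix}(\varepsilon)$ is bounded in $n$. Otherwise each tends to infinity.*

For profiles we use the condition
$$\int_0^\infty x\,q(x)\,dx<\infty,\qquad\text{where}\quad q(x)=\sup_{v\in V,\ |v|=1}\mathbb P(|vS|<e^{-x}).\tag{M}$$
Since $|vS|\ge c_k|\det S|$ for unit $v\in V$, condition (M) follows from $\mathbb E\log^2|\det S|<\infty$. It also allows singular matrices.

For $k=4$, put
$$u_1=(1,1,-1,-1),\quad u_2=(1,-1,1,-1),\quad u_3=(1,-1,-1,1).$$
Call $S$ *exceptional* if $k=4$ and both of the following hold:

* almost surely $u_iS=a_iu_{f(i)}$ for some scalars $a_i$ and some permutation $f$ of $\{1,2,3\}$;
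* with positive probability, $|a_1|,|a_2|,|a_3|$ are not all equal.

**Theorem B (classification of profiles).** *Consider a partition chain with $\gamma>0$ satisfying (M). Then $\gamma<\infty$, and exactly one of the following holds.*

* *(i) For every $\varepsilon\in(0,1)$, $t^{(n)}_{\rm mix}(\varepsilon)=m_n+O_\varepsilon(1)$.*
* *(ii) There is $\sigma>0$ such that, for all real $u$,*
$$d_n(\lfloor m_n+u\sqrt{m_n}\rfloor)\to1-\Phi(\gamma u/\sigma),$$
*where $\Phi$ is the standard normal distribution function.*
* *(iii) $S$ is exceptional and, for all real $u$,*
$$d_n(\lfloor m_n+u\sqrt{m_n}\rfloor)\to\mathbb P\big(\max(Z_1,Z_2,Z_3)>\gamma u\big),$$
*where $Z$ is centered Gaussian with the covariance of $(\log|a_i|)_{i\le3}$. This profile is not Gaussian.*

*Every exceptional $S$ falls under (iii). Case (i) requires every matrix in the support of $S$ to have spectral radius $e^{-\gamma}$ on $V$.*

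For an example of (iii), identify the four colors with $(\mathbb Z/2)^2$. Take $S=PCP'$, where $P,P'$ are independent uniform permutation matrices and $C(i,j)=p_{i+j}$ with $p=(0.7,0.2,0.1,0)$. The eigenvalues of $C$ on $u_1,u_2,u_3$ are $0.8,0.6,0.4$.

For the original chain of [1], the hypotheses can be stated in terms of the logarithmic energies
$$I_p(\nu)=\iint\Big(\log_+\frac1{|s-s'|}\Big)^p\,\nu(ds)\,\nu(ds').$$

**Theorem C (the $\varrho_\nu$-chain).** *For every $k\ge2$ and every $\nu$, we have $\gamma>0$ and $t^{(n)}_{\rm mix}(\varepsilon)/\log n\to1/(2\gamma)$. Moreover:*

1. *The mixing time is bounded if and only if $\nu$ has an atom.*
2. *If $I_1(\nu)<\infty$, then $\gamma<\infty$, so there is cutoff at $m_n$.*
3. *If $I_2(\nu)<\infty$, then the Gaussian profile (ii) holds.*
4. *For $k=2$, $I_1(\nu)<\infty$ is necessary for $\gamma<\infty$, and $I_2(\nu)<\infty$ is necessary for (ii).*
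5. *For every $k$ and $a\in(1,2)$, some absolutely continuous $\nu$ gives an $a$-stable profile with window $(\log n)^{1/a}$. For every $a\in(0,1)$, some absolutely continuous $\nu$ gives mixing time of order $(\log n)^a$ and no cutoff.*

Part 3 covers every $\nu$ giving mass $O(\rho^c)$ to balls of radius $\rho$, for some $c>0$. Examples are the Cantor measure on a segment and length measure on a segment. For $k\ge3$, these two examples make $S$ singular with positive probability.

The profiles rest on a matrix theorem. Call a set of linear maps of a space $V$ *primitive* if:

* it has no invariant subspace other than $0$ and $V$; and
* there is no decomposition $V=W_1\oplus\dots\oplus W_\ell$ into $\ell\ge2$ nonzero subspaces such that each map sends each $W_i$ into some $W_j$.

**Theorem D.** *Let $A,A_1,A_2,\dots$ be i.i.d. linear maps of a finite-dimensional real normed space, with $\|A\|\le1$. Suppose that $A$ satisfies (M) and has primitive support. Put $L_t=-\log\|A_1\cdots A_t\|$. Then $\gamma=\lim L_t/t$ is finite, and*
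$$(L_t-\gamma t)/\sqrt t\Rightarrow N(0,\sigma^2)$$
*for some $\sigma\ge0$. If $\sigma=0$, then $\sup_t|L_t-\gamma t|$ is almost surely bounded by a deterministic constant.*

Theorems A and D also give (i) or (ii) for ergodic coloring chains with $\mathcal T=\emptyset$, condition (M), and primitive support on $V$. If $S$ has a density, then each $vS$ with $v\neq0$ has a density, so the support is primitive. The spectral radius is then nonconstant. We therefore recover the worst-case profile of [4].

For invertible matrices, the central limit theorem under a second moment is due to Benoist and Quint [5]; see Péneau [6] for further results. For singular $2\times2$ matrices, see [7, 8]. That the logarithm of a matrix norm can have a non-Gaussian limit goes back to Furstenberg and Kesten [9].

## 2. Reduction to a passage time

**Proof of Proposition 1.** If $\gamma>0$, the time-$t$ laws from any two initial states are within $n\,\mathbb E\|Q_t\|\to0$ in total variation. This gives uniqueness.

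Mixtures of i.i.d. laws on $[k]^n$ form a compact convex set preserved by $K_n$. So there is always a stationary law that is such a mixture. For $n=2$ it charges the diagonal. If it is the only stationary law, then two coordinates can meet from any starting pair.

Now, given $S_t$, draw a random map of $[k]$ by sending each $i$ independently to a sample from row $i$. These maps are i.i.d., and they merge any given pair with positive probability. Merging pairs in turn, some finite composition is constant with positive probability. Thus, for some $t$, the matrix $Q_t$ has a positive column with positive probability. On that event $\|Q_t\|<1$. Submultiplicativity and the law of large numbers give $\gamma>0$.

A stochastic matrix that is not a permutation matrix has two rows with overlapping supports. If a row–column exchangeable $S$ is such a matrix with positive probability, then any pair can meet in one step, so $\gamma>0$. Otherwise $\gamma=0$ and the partition never moves. ∎

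For the rest of this section assume $\gamma>0$. As in [3, 4], we compare product measures for the upper bound and test empirical frequencies for the lower bound. The next lemma replaces the positivity of entries that a density provides.

**Lemma 2.** *For each $\varepsilon>0$ there are $s\ge1$ and $c>0$ such that, with probability at least $1-\varepsilon$, each column of $Q_s$ either vanishes on $\mathcal R$ or has all entries at least $c$.*

*Proof.* The reversed product $B_s=S_s\cdots S_1$ has the law of $Q_s$. The convex hulls of its rows are nested, and their diameters tend to zero. So all rows converge almost surely to one probability vector $Y$.

We have $Y=Y^{(s)}B_s$, where $Y^{(s)}$ is a copy of $Y$ independent of $\mathcal F_s=\sigma(S_1,\dots,S_s)$. In particular $\mathbb EY$ is stationary for $\mathbb ES$, so $p=\min_{i\in\mathcal R}\mathbb P(Y_i>0)>0$.

If column $a$ of $B_s$ does not vanish on $\mathcal R$, then $\mathbb P(Y_a>0\mid\mathcal F_s)\ge p$. By Lévy's zero–one law, on $\{Y_a=0\}$ this column vanishes on $\mathcal R$ for all large $s$. On $\{Y_a>0\}$ its entries are eventually at least $Y_a/2$. Choose $c$ small and then $s$ large. ∎

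**Proof of Theorem A.** For probability vectors $p,p'$, put
$$h(p,p')=\tfrac12\sum_a\big(\sqrt{p_a}-\sqrt{p'_a}\big)^2.$$
Then $\sqrt h$ is a metric, $h$ is subadditive over product measures, and total variation distance is at most $\sqrt{2h}$. Let $H(Q)$ be the largest value of $h$ between two rows of $Q$.

*Upper bound.* Conditioning on $Q_t$ and comparing two initial states gives
$$d_n(t)\le\mathbb E\min\big\{1,\sqrt{2nH(Q_t)}\big\}.\tag{1}$$
Take $s,c$ from Lemma 2 with error $\varepsilon/3$. For $t\ge s$, write $Q_t=Q_{t-s}B$, and suppose $B$ has the property in the lemma.

Each row of $Q_t$ gives total mass at most $\tau(Q_{t-s})$ to the columns on which $B$ vanishes on $\mathcal R$. In the other columns, all entries of $Q_t$ are at least $c$. Since $(\sqrt x-\sqrt y)^2\le(x-y)^2/(4c)$ for $x,y\ge c$, we get
$$H(Q_t)\le\tau(Q_{t-s})+\frac{\|Q_t\|^2}{2c}\le C\,G_{t-s},\qquad C=1+\frac1{2c}.$$

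Choose $j$ with $\mathbb P(2CG_j>\varepsilon^2/9)\le\varepsilon/3$, and let $K=s+j$. If $N_n\le t-K$, then $nG_{t-s}\le G(S_{t-K+1}\cdots S_{t-s})$, and the right side has the law of $G_j$. The upper bound now follows from (1).

*Lower bound.* We have $H(Q_t)\ge\|Q_t\|^2/2$. Comparing with a row indexed by $\mathcal R$ gives $H(Q_t)\ge\tau(Q_t)/2$. Hence $H(Q_t)\ge G_t/2$.

Fix $k$ disjoint groups of $m=\lfloor n/k\rfloor$ coordinates, and start group $i$ in color $i$. For a coloring, let row $i$ of $\widehat Q$ be the empirical color distribution of group $i$. The statistic $H(\widehat Q)$ is unchanged by relabeling colors, so it is also a function of the partition.

The empirical law $\widehat p$ of $m$ independent samples from $p$ satisfies
$$\mathbb Eh(\widehat p,p)\le\frac12\sum_{a:p_a>0}\frac{\mathbb E(\widehat p_a-p_a)^2}{p_a}\le\frac k{2m}.$$
So, except with probability $k^2/(2mz^2)$, all $k$ empirical rows are at $\sqrt h$-distance less than $z$ from their sampling laws.

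Under the stationary law, which is a mixture of i.i.d. laws, this event implies $H(\widehat Q)<4z^2$. For the chain at time $t$, it implies $H(\widehat Q)>4z^2$ whenever $H(Q_t)\ge16z^2$. Taking $16z^2=b/n$ and using $m\ge n/(2k)$ gives
$$d_n(t)\ge\mathbb P(G_t\ge2b/n)-32k^3/b.$$
By submultiplicativity,
$$\mathbb P(N_n>t+K)\le\mathbb P(G_t\ge2b/n)+\mathbb P\big(G_K>1/(2b)\big).$$
Choose $b$ large and then $K$ large. Both bounds remain true when $K$ is increased, so part 1 follows.

Part 2 follows because $N_n/\log n\to1/\beta$ almost surely. For part 3, if $\mathbb P(G_t=0)>0$ for some $t$, then independence of successive blocks makes $G_t$ eventually zero. Thus $\sup_nN_n<\infty$ almost surely. Otherwise $N_n\to\infty$ almost surely. Apply part 1 in each case. ∎

When $\mathcal T=\emptyset$, we have $\{N_n>t\}=\{L_t<\frac12\log n\}$. Part 1 therefore has the following consequence.

**Corollary 3.** *Suppose $\mathcal T=\emptyset$ and $0<\gamma<\infty$. If $1<a\le2$ and $(L_t-\gamma t)/t^{1/a}\Rightarrow Z$, where $Z$ has no atoms, then*
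$$d_n(\lfloor m_n+u\,m_n^{1/a}\rfloor)\to\mathbb P(Z<-\gamma u).$$
*If $L_t-\gamma t$ is uniformly bounded, then $t^{(n)}_{\rm mix}(\varepsilon)=m_n+O_\varepsilon(1)$.*

## 3. Proof of Theorem D

In this section $V=\mathbb R^d$ consists of row vectors, and $Q_t=A_1\cdots A_t$. Singular values $s_1\ge s_2\ge\cdots$ and norms of exterior powers refer to the Euclidean structure, with $s_{d+1}=0$.

Let $\Gamma$ be the closure of the set of nonnegative multiples of finite products of elements of $\operatorname{supp}A$, including the empty product. It is a semigroup. Let $r$ be the least rank of a nonzero element of $\Gamma$. By compactness, there is $c_0\in(0,1]$ such that
$$s_r(g)\ge c_0s_1(g)\qquad(g\in\Gamma).\tag{2}$$

Condition (M) implies that $vA\ne0$ almost surely for each fixed $v\ne0$. With $\kappa=2\int_0^\infty xq(x)\,dx$, Minkowski's inequality gives
$$0\le L_t\le-\log|vQ_t|,\qquad \mathbb E\log^2|vQ_t|\le\kappa t^2\qquad(|v|=1).\tag{3}$$
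In particular $\gamma<\infty$.

For $vg\neq0$, define the defect
$$D(v,g)=\log\frac{|v|\,\|g\|}{|vg|}\ge0.$$
The main task is to bound $\mathbb ED(v,Q_t)$ uniformly in $v$ and $t$. We then conclude by martingale approximation, following the overall strategy of [5].

### Step 1. A stationary matrix

Let $\Pi$ be independent of $A$, with law a subsequential limit of the Cesàro averages of the laws of $Q_t/\|Q_t\|$. With $A$ independent of $Q_t$,
$$\frac1J\sum_{t=0}^{J-1}\mathbb E\Big[-\log\frac{\|AQ_t\|}{\|Q_t\|}\Big]=\frac{\mathbb EL_J}{J}\le\sqrt\kappa.$$
The integrand is nonnegative and lower semicontinuous, so $\mathbb E[-\log\|A\Pi\|]\le\sqrt\kappa$. Hence $A\Pi\ne0$ almost surely. The continuous mapping theorem now gives
$$A\Pi/\|A\Pi\|\overset d=\Pi.\tag{4}$$

### Step 2. For every $v\ne0$, almost surely $v\Pi\ne0$

Let $E_v=\{v\Pi=0\}$, $\varphi(v)=\mathbb P(E_v)$, and $\rho(v,w)=\mathbb P(E_v\triangle E_w)$. By (4),
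$$\varphi(v)=\mathbb E\varphi(vA),\qquad\rho(v,w)=\mathbb E\rho(vA,wA).\tag{5}$$
The function $\varphi$ is upper semicontinuous, so it attains a maximum $p$ on the unit sphere. Suppose $p>0$, and let $U=\{v\ne0:\varphi(v)=p\}$. By (5), $vA\in U$ almost surely for each $v\in U$.

Call $v,w\in U$ equivalent if $\rho(v,w)=0$. Each class, together with $0$, is a subspace. Indeed, if $z$ is a nonzero linear combination of equivalent $v,w$, then $E_z\supseteq E_v\cap E_w$. Maximality of $p$ forces equality up to a null set.

*There are finitely many classes.* Otherwise, among infinite sequences of pairwise inequivalent vectors of $U$, choose one, $(v_j)$, whose span $W$ has least dimension. Every infinite subsequence then spans $W$. With probability at least $p$, infinitely many $E_{v_j}$ occur, and then $W\Pi=0$. Thus every $E_{v_j}$ agrees with $\{W\Pi=0\}$ up to a null set, a contradiction.

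Let $W_1,\dots,W_\ell$ be the resulting subspaces. Their union is closed, so every $g\in\operatorname{supp}A$ maps it into itself. A real vector space is not a finite union of proper subspaces, so $g$ maps each $W_i$ into some $W_j$. Irreducibility gives $\sum_iW_i=V$. Also $\ell\ge2$, since $\ell=1$ would give $\mathbb P(\Pi=0)=p$.

*The sum is direct.* Suppose not. Call $(v_1,\dots,v_m)$ a *relation* if the $v_j\in U$ are pairwise inequivalent and sum to zero. Let $m$ be the least length of a relation. Any $m-1$ of the subspaces $W_i$ then form a direct sum. As there are finitely many subspaces, there is $C$ such that
$$C^{-1}|v_1|\le|v_2|\le C|v_1|\tag{6}$$
for every relation of length $m$.

Choose such a relation maximizing $\rho(v_1,v_2)$, which takes finitely many values, all positive. Its proper nonempty subsums are nonzero, so almost surely $A$ annihilates none of them. Group the vectors $v_jA$ by class. If the number of groups were strictly between $1$ and $m$, the group sums would form a shorter relation. So either $(v_jA)_j$ is a relation of length $m$, or all the $v_jA$ are equivalent.

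In both cases $\rho(v_1A,v_2A)\le\rho(v_1,v_2)$. By (5), equality holds almost surely. Therefore $(v_jA)_j$ is almost surely another maximizing relation.

By induction, (6) holds for $v_1Q_t,v_2Q_t$ for every $t$. It is a closed condition, so it holds for $v_1\Pi,v_2\Pi$. This gives $\rho(v_1,v_2)=0$, a contradiction.

Thus $V=W_1\oplus\dots\oplus W_\ell$, contrary to primitivity. Hence $p=0$.

### Step 3. Almost sure contraction

We show that, for each $v\ne0$, almost surely
$$\sup_tD(v,Q_t)<\infty\qquad\text{and}\qquad s_{r+1}(Q_t)/\|Q_t\|\to0.\tag{7}$$
Step 2 lets us use the martingale argument of Furstenberg and Guivarc'h–Raugi [10] for singular matrices.

Let $\zeta$ be the law of the line spanned by $\Pi z$, where $z$ is an independent standard Gaussian column vector. By Step 2, $\zeta$ gives zero mass to every proper projective subspace. So, for each matrix $g\ne0$, the image measure $g\zeta$ is well defined and depends continuously on $g$. Its support spans the column space of $g$.

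By (4), $Q_t\zeta$ is a measure-valued martingale. It converges weakly almost surely to some $\zeta_\infty$, and $\mathbb E\zeta_\infty=\zeta$. For continuous $f$ and $s\ge1$, orthogonality of martingale increments gives
$$\sum_t\mathbb E\big(Q_{t+s}\zeta(f)-Q_t\zeta(f)\big)^2\le s\|f\|_\infty^2.$$
Apply Fubini's theorem with a countable dense set of functions $f$. Almost surely, $Q_tg\zeta\to\zeta_\infty$ for every $s$ and almost every $g$ under the law of $Q_s$.

Let $\pi$ be any limit point of $Q_t/\|Q_t\|$. By continuity,
$$\pi g\zeta=\pi\zeta=\zeta_\infty\qquad\text{for all }g\in\Gamma\text{ with }\pi g\ne0.$$
Take $g_0\in\Gamma$ of rank $r$. Irreducibility provides $g_1\in\Gamma$ with $\pi g_1g_0\ne0$. Then $\pi$ and $\pi g_1g_0$ have the same column space, so $\operatorname{rank}\pi\le r$. This proves the second assertion of (7).

If $v\pi=0$ for some limit point $\pi$, then $\zeta_\infty$ is carried by the hyperplane $v^\perp$. This has probability zero, because $\mathbb E\zeta_\infty(v^\perp)=\zeta(v^\perp)=0$. Compactness gives the first assertion.

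### Step 4. The contraction is exponential

The chain $v\mapsto vA/|vA|$ on the unit sphere is Feller. Fix an ergodic stationary law $\eta$, and let $v_0\sim\eta$ be independent of the matrices. Put
$$v_j=\frac{v_0Q_j}{|v_0Q_j|},\qquad\xi_j=-\log|v_{j-1}A_j|.$$
The sequence $(v_{j-1},A_j)$ is stationary and ergodic, and $\sum_{j\le t}\xi_j=L_t+D(v_0,Q_t)$. By (7) and the ergodic theorem, $\mathbb E\xi_1=\gamma$.

We claim that, for some $b>0$,
$$\lim_{t\to\infty}\frac1t\log\|\wedge^{r+1}Q_t\|<-(r+1)\gamma-b.\tag{8}$$
If $r=d$, the left side is $-\infty$. Otherwise consider the stationary subadditive array
$$a(i,j)=\log\|\wedge^{r+1}(A_{i+1}\cdots A_j)\|+(r+1)\sum_{i<l\le j}\xi_l.$$
By (7), $a(0,t)\to-\infty$ almost surely. Such decay must be linear, as in [11]; here is the argument.

Choose $m$ so that the event $\{a(0,t)\le-1\text{ for all }t\ge m\}$ has probability $p>0$. The times at which its shifts occur have density $p$. Starting from the first such time $i_1$, we can select at least $(p/m+o(1))t$ of them in $[0,t-m]$, spaced at least $m$ apart. Subadditivity gives
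$$a(0,t)\le a(0,i_1)-(p/m+o(1))t,$$
which proves (8).

### Step 5. Deviation estimates

For each $\varepsilon>0$ there are $C,c>0$ with the following property. For all large $t$, all $s\le t$ and all unit $v$, the inequalities
$$e^{-\gamma s-\varepsilon t}\le|vQ_s|\le\|Q_s\|\le e^{-\gamma s+\varepsilon t},\qquad\|\wedge^{r+1}Q_t\|\le e^{-((r+1)\gamma+b)t}\tag{9}$$
hold outside an event of probability at most
$$p_t=C\big(t\,q(ct)+t^{-2}\big).$$

*The upper bounds.* Let $\lambda(g)$ be either $\log\|g\|$ or $\log\|\wedge^{r+1}g\|$, and let $\alpha>\lim\lambda(Q_t)/t$. By Kingman's theorem, $\mathbb E\lambda(Q_m)<\alpha m$ for some $m$. As $\lambda(Q_m)$ is bounded above, $\mathbb Ee^{\theta\lambda(Q_m)}\le e^{\theta\alpha m}$ for some $\theta>0$. Independence of blocks gives $\mathbb Ee^{\theta\lambda(Q_s)}\le Ce^{\theta\alpha s}$ for all $s$.

Take $\alpha=-\gamma+\varepsilon/2$ for the norm, and $\alpha$ strictly between the two sides of (8) for the exterior power. By Markov's inequality, both upper bounds fail with probability exponentially small in $t$.

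*The lower bound.* First,
$$\frac1m\sup_{|v|=1}\mathbb E[-\log|vQ_m|]\to\gamma.$$
Indeed, suppose unit vectors $w_m$ converge to $w$ along a subsequence. By (7),
$$\liminf\frac{|w_mQ_m|}{\|Q_m\|}\ge\liminf\Big(\frac{|wQ_m|}{\|Q_m\|}-|w_m-w|\Big)>0$$
almost surely along that subsequence. So $-m^{-1}\log|w_mQ_m|\to\gamma$ almost surely, and also in mean by (3). Compactness of the sphere gives the claim.

Fix $m$ for which the supremum is at most $\mu=m(\gamma+\varepsilon/3)$. Let
$$Y_j=\log\frac{|vQ_{(j-1)m}|}{|vQ_{jm}|}\ge0,\qquad1\le j\le\lceil s/m\rceil.$$
Then $-\log|vQ_s|\le\sum_jY_j$. Given the past, $Y_j$ has mean at most $\mu$ and second moment at most $\kappa m^2$. It exceeds $y$ with conditional probability at most $mq(y/m)$.

Take $y=\varepsilon t/12$ and $\theta=(\log t)/(2y)$. The probability that some $Y_j$ exceeds $y$ is at most $tm\,q(y/m)$. Since $e^x\le1+x+x^2e^x$ for $x\ge0$,
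$$\mathbb E\big[e^{\theta\min(Y_j,y)}\mid\text{past}\big]\le\exp\big(\theta\mu+\theta^2\kappa m^2\sqrt t\big).$$
For large $t$ we have $\lceil s/m\rceil\mu\le\gamma s+2\varepsilon t/3$. Also $t\,\theta^2\sqrt t\to0$. Hence
$$\mathbb P\Big(\sum_j\min(Y_j,y)>\gamma s+\varepsilon t\Big)\le e^{-\theta\varepsilon t/3+o(1)}=O(t^{-2}).$$
This proves (9).

### Step 6. The mean defect is bounded

**Lemma 4.** *There is $C_0$ with the following property. If $g,B\in\Gamma$, $vgB\ne0$, and*
$$D(vg,B)+2D(v,g)+C_0\le\log\frac{\|g\|}{s_{r+1}(g)},$$
*then $D(v,gB)\le D(v,g)+C_0$.*

*Proof.* Changing norms only changes $C_0$, so use Euclidean norms. Rescale so that $|v|=\|g\|=\|B\|=1$, and take $e^{-C_0}=c_0/8$. Put $\alpha=|vg|$ and $\delta=s_{r+1}(g)$. Since $\|gB\|\ge|vgB|=\alpha e^{-D(vg,B)}$, the hypothesis gives
$$\delta\le\frac{c_0}8\,\alpha\|gB\|.$$

Let $g'$ be the rank-$r$ singular value truncation of $g$. Then $\|g'\|=1$ and $\|g-g'\|=\delta$. Applying (2) to $gB$ gives
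$$s_r(g'B)\ge c_0\|gB\|-\delta\ge\frac{c_0}2\|gB\|.$$
The space $Vg'$ has dimension $r$ and $\|g'\|=1$. Therefore $|wB|\ge s_r(g'B)|w|$ for all $w\in Vg'$. Also $|vg'|\ge\alpha-\delta\ge\alpha/2$. Hence
$$|vgB|\ge|vg'B|-\delta\ge\frac{c_0}8\,\alpha\|gB\|,$$
which is the conclusion. ∎

Fix $\varepsilon=b/(r+12)$. For a time horizon $J$, define
$$F_J(x)=\sup_{|v|=1}\max_{s\le J}\mathbb P(D(v,Q_s)>x).$$
We claim that, for all $t\ge t_0$, where $t_0$ does not depend on $J$,
$$F_J(3\varepsilon t)\le p_t+F_J(6\varepsilon t).\tag{10}$$

If $s\le t$, then (9) gives $D(v,Q_s)\le2\varepsilon t$ except with probability $p_t$.

If $s>t$, write $Q_s=Q_tB$. By (9) at time $t$ and (2), except with probability $p_t$ we have $D(v,Q_t)\le2\varepsilon t$ and
$$\frac{s_{r+1}(Q_t)}{\|Q_t\|}\le C\frac{\|\wedge^{r+1}Q_t\|}{\|Q_t\|^{r+1}}\le Ce^{-11\varepsilon t}.$$
Since $B$ is independent of $Q_t$, we also have $D(vQ_t,B)\le6\varepsilon t$ except with probability $F_J(6\varepsilon t)$. When these three bounds hold and $t$ is large, Lemma 4 gives $D(v,Q_s)\le2\varepsilon t+C_0\le3\varepsilon t$. This proves (10).

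For fixed $J$, (3) gives $F_J(x)\to0$ as $x\to\infty$. Iterating (10) therefore yields
$$F_J(3\varepsilon t)\le\sum_{j\ge0}p_{2^jt}.$$
As $q$ is nonincreasing,
$$\sum_{t\ge1}2^jt\,q(c2^jt)\le2^{j+1}\int_0^\infty x\,q(c2^jx)\,dx=\kappa c^{-2}2^{-j}.$$
So $\sum_{t\ge t_0}F_J(3\varepsilon t)$ is bounded independently of $J$. We conclude that
$$C_1:=\sup_{t}\sup_{|v|=1}\mathbb ED(v,Q_t)<\infty.\tag{11}$$

### Step 7. Martingale approximation

For unit $v$, put
$$f_t(v)=\mathbb E[-\log|vQ_t|]-\gamma t=(\mathbb EL_t-\gamma t)+\mathbb ED(v,Q_t).$$
By Step 4, $\int f_t\,d\eta=0$. By (11), $f_t$ has oscillation at most $C_1$. Hence $|f_t|\le C_1$.

Let $\mathcal P$ be the Markov operator of the chain on the sphere. Then $f_{t+1}=f_1+\mathcal Pf_t$. The averages $\psi_J=J^{-1}\sum_{t=0}^{J-1}f_t$ therefore satisfy
$$\psi_J-\mathcal P\psi_J=f_1-f_J/J.$$
A weak limit point $\psi$ in $L^2(\eta)$ satisfies $|\psi|\le C_1$ and $\psi-\mathcal P\psi=f_1$, $\eta$-almost everywhere. It follows that
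$$M_j=\xi_j-\gamma+\psi(v_j)-\psi(v_{j-1})$$
is a stationary, ergodic, square-integrable martingale difference sequence.

For every such sequence, the Billingsley–Ibragimov theorem [12] gives $t^{-1/2}\sum_{j\le t}M_j\Rightarrow N(0,\sigma^2)$, where $\sigma^2=\mathbb EM_1^2$. By (7), this martingale differs from $L_t-\gamma t$ by an almost surely bounded sequence. The central limit theorem follows.

If $\sigma=0$, then for $\eta$-almost every $v$, almost surely
$$\big|\log|vQ_t|+\gamma t\big|\le2C_1\qquad\text{for all }t.$$
The span of $\operatorname{supp}\eta$ is invariant under $\operatorname{supp}A$, so it equals $V$. We can therefore choose a basis of such vectors $v$. This bounds $|L_t-\gamma t|$ by a deterministic constant. ∎

## 4. Proof of Theorem B

Let $A$ be the restriction of $S$ to $V$. The bound (3) uses only (M), so $\gamma<\infty$.

**Irreducibility.** Let $W\ne0$ be a subspace invariant under $\operatorname{supp}A$, and let $0\ne v\in W$. By (M), $vg\ne0$ for some $g\in\operatorname{supp}A$. By column exchangeability, $W$ contains all coordinate permutations of $vg$. These span $V$.

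**Failure of primitivity forces $k=4$.** Suppose $V=\bigoplus_iW_i$ is a decomposition violating primitivity. The set
$$\Omega=\Big\{vg:v\in\bigcup_iW_i,\ g\in\operatorname{supp}A\Big\}$$
is invariant under coordinate permutations, spans $V$, and lies in $\bigcup_iW_i$.

Consider all direct sum decompositions of $V$ whose summands cover $\Omega$. Any two have a common refinement, formed by the nonzero intersections of their summands. So there is a unique finest one, and the symmetric group permutes its $\ell$ summands. The action is transitive because the group is irreducible on $V$. Thus $\ell\ge2$ and $\ell$ divides $k-1$.

Since $\ell!<k!$, the kernel of this action is a nontrivial normal subgroup. If $k=3$ or $k\ge5$, it contains the alternating group. That group is irreducible on the real space $V$, so it cannot preserve each summand.

Hence $k=4$ and $\ell=3$. The kernel contains the Klein four-group, whose only common eigenlines in $V$ are $\mathbb Ru_1,\mathbb Ru_2,\mathbb Ru_3$. These are therefore the summands. Each lies in some $W_i$, so its image under any $g\in\operatorname{supp}A$ lies in $\Omega$. Thus, almost surely,
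$$u_iS=a_iu_{f(i)}\qquad(i=1,2,3)\tag{12}$$
for a random map $f$ of $\{1,2,3\}$, not necessarily injective.

**The limit law under (12).** By (M), the variables $X_i=-\log|a_i|$ are square-integrable. Permutations of the four coordinates induce all permutations of the three lines. So row exchangeability makes the pairs $(X_i,f(i))_{i\le3}$ exchangeable.

Consequently each process
$$L_t^i=-\log\big(|u_iQ_t|/|u_i|\big)$$
is a random walk with step law $X_1$. Moreover $L_t=\min_iL_t^i+O(1)$, with a deterministic error bound. In particular $\gamma=\mathbb EX_1$.

Suppose first that $f$ is non-injective with positive probability. By exchangeability, any two of the three line trajectories merge after a geometric time. The three walks then differ by almost surely bounded amounts. If instead $X_1=X_2=X_3$ almost surely, the three walks coincide. In both cases the conclusions of Theorem D hold, with $\sigma^2=\operatorname{Var}X_1$.

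The remaining case is exactly the exceptional one. The three trajectories then always occupy distinct lines. By exchangeability, $(L_t^i)_{i\le3}$ is a random walk with step law $(X_1,X_2,X_3)$. Hence
$$(L_t-\gamma t)/\sqrt t\Rightarrow\min_iZ_i.$$
The variable $X_1-X_2$ is symmetric and not almost surely zero, so $\operatorname{Var}(Z_1-Z_2)>0$. By exchangeability each $Z_i$ is nondegenerate, and the limit has no atoms.

Let $\bar Z=(Z_1+Z_2+Z_3)/3$. In the decomposition
$$\min_iZ_i=\bar Z+\min_i(Z_i-\bar Z),$$
the two terms are independent, and the second is nonpositive and nonconstant. Cramér's theorem says that independent summands of a Gaussian variable are Gaussian. So $\min_iZ_i$ is not Gaussian. Corollary 3 and the symmetry $Z\overset d=-Z$ give (iii).

**Conclusion.** In all non-exceptional cases, the conclusions of Theorem D hold. Corollary 3 gives (ii) if $\sigma>0$ and (i) if $\sigma=0$. The three alternatives are mutually exclusive.

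If $\sigma=0$, then $e^{\gamma t}\|Q_t\|$ lies almost surely between two positive constants. By continuity, so does $e^{\gamma t}\|g^t\|$ for every $g\in\operatorname{supp}A$. Thus $g$ has spectral radius $e^{-\gamma}$. ∎

## 5. Proof of Theorem C

Let $R_1,\dots,R_k$ be the i.i.d. rows of $S$, and let $s,s'$ be independent samples from $\nu$. Two rows have overlapping supports with positive probability. So $\gamma>0$ by Proposition 1, and Theorem A gives the limit of $t_{\rm mix}^{(n)}(\varepsilon)/\log n$.

**A small-ball bound.** We claim that
$$q(x)\le3^k\,\mathbb P\big(|s-s'|\le2k^2e^{-x}\big).\tag{13}$$
A unit vector $v\in V$ has two coordinates with $|v_i|,|v_j|\ge1/(2k)$. Condition on the other rows, so that $vS=v_iR_i+v_jR_j+y$ with $y$ fixed.

Tile $\mathbb R^k$ by cubes of side $e^{-x}$. Let $\alpha_z$ and $\alpha'_z$ be the probabilities that $v_iR_i$ and $-v_jR_j-y$, respectively, lie in cube $z$. If $|vS|<e^{-x}$, these two points lie in equal or adjacent cubes. By Cauchy–Schwarz, this has probability at most $3^k\|\alpha\|_2\|\alpha'\|_2$.

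Both $\|\alpha\|_2^2$ and $\|\alpha'\|_2^2$ are at most $\mathbb P(|R_1-R_2|\le2k^2e^{-x})$. Decreasing rearrangement is an $\ell^1$ contraction, so (13) follows.

**Part 1.** If $\nu$ has an atom, all rows coincide with positive probability, and then $G_1=0$. If $\nu$ has no atom, (13) gives $q(x)\to0$. Then $vS\ne0$ almost surely for each $v\ne0$, so $G_t>0$ almost surely for all $t$. Apply Theorem A(3).

**Part 2.** If $I_1(\nu)<\infty$, then $\int_0^\infty q<\infty$ by (13). Also $\mathbb EL_t\le t\int_0^\infty q$, so $\gamma<\infty$.

**Part 3.** If $I_2(\nu)<\infty$, then (13) gives (M). It remains to exclude cases (i) and (iii) of Theorem B.

The support of $S$ contains a matrix with equal rows, which is zero on $V$. This excludes (i).

For $k=4$, take distinct points $w,w'$ in the support of $R_1$. The matrix with rows $w,w',w',w'$ lies in the support of $S$. It sends $u_1,u_2,u_3$ to the same nonzero vector $w-w'$. It is therefore not a limit of matrices permuting the three lines. This excludes (iii).

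**Part 4.** For $k=2$, $L_t$ is a sum of $t$ i.i.d. copies of $X=-\log(|R_1-R_2|/2)\ge0$. The two rows receive the same permutation with probability $1/2$, independently of their ranked values. So $\mathbb EX^p<\infty$ implies $I_p(\nu)<\infty$. Since $\gamma=\mathbb EX$, the first assertion follows.

Suppose (ii) holds. Fix $z\in\mathbb R$, and let $n=\lfloor e^{2(\gamma t+z\sqrt t)}\rfloor$. For fixed $K$,
$$t\pm K=m_n+(-z/\gamma+o(1))\sqrt{m_n}.$$
Monotonicity of $d_n$ gives $d_n(t\pm K)\to\Phi(z/\sigma)$. By Theorem A(1), $\mathbb P(L_t<\frac12\log n)\to\Phi(z/\sigma)$. Hence $(L_t-\gamma t)/\sqrt t\Rightarrow N(0,\sigma^2)$.

An i.i.d. sum with a Gaussian limit under $\sqrt t$ normalization has summands of finite variance [13, Chapter XVII]. So $I_2(\nu)<\infty$.

**Part 5.** Let $U$ be uniform in the Euclidean ball of radius $1/k$ in $V$. Let $W$ be independent of $U$, with $\mathbb P(W>x)=x^{-a/k}$ for $x\ge1$. The vector
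$$R=(1/k,\dots,1/k)+e^{-W}U$$
is exchangeable and has a density on the simplex. Let $\nu$ be the law of its decreasing rearrangement.

For each $v\in V$, the law of $vS=\sum_iv_ie^{-W_i}U_i$ is invariant under the orthogonal group of $V$. Let $v$ be an independent uniform Euclidean unit vector in $V$. After each step, its image has a uniform direction independent of all previous lengths. Therefore $-\log|vQ_t|_2$ is a sum of i.i.d. copies of $\xi=-\log|vS|_2$. Its difference from $L_t$ is tight, because $v$ is uniform and independent of the top singular direction of $Q_t$.

Let $I$ be the index minimizing $W_i$. Then $\mathbb P(W_I>x)=x^{-a}$ for $x\ge1$, and $\xi\ge W_I$. Conditioning on everything except $U_I$ gives
$$\mathbb P(\xi-W_I>x)\le\mathbb E\min\{1,ke^{-x}/|v_I|\}\le Ce^{-x/2}.$$
Thus $\mathbb P(\xi>x)\sim x^{-a}$, and the classical stable limit theorem [13, Chapter XVII] applies.

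If $1<a<2$, then $\gamma=\mathbb E\xi<\infty$, and $(L_t-\gamma t)/t^{1/a}$ converges to a nondegenerate $a$-stable law. Corollary 3 gives the stated profile.

If $0<a<1$, then $L_t/t^{1/a}\Rightarrow Z_a$, a positive stable variable. Theorem A(1) gives
$$d_n\big(\lfloor u(\tfrac12\log n)^a\rfloor\big)\to\mathbb P(Z_a<u^{-1/a})\qquad(u>0).$$
This limit decreases continuously and strictly from $1$ to $0$. So the mixing time has order $(\log n)^a$, and there is no cutoff. ∎

**Remark (continuous time).** The continuous-time process of [1] runs the $\varrho_\nu$-chain at the times of a Poisson process $(J_t)$ of rate $\lambda$. Its time-one skeleton is the partition chain driven by $PQ_{J_1}$, where $P$ is an independent uniform permutation matrix. For this skeleton, the negative log-norm at time $t$ has the law of $L_{J_t}$.

If $I_2(\nu)<\infty$, conditioning on $J_t$ gives
$$(L_{J_t}-\lambda\gamma t)/\sqrt t\Rightarrow N\big(0,\lambda(\sigma^2+\gamma^2)\big).$$
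By Corollary 3 and monotonicity of $d_n$, the Gaussian profile (ii) holds in continuous time, with $(\gamma,\sigma^2)$ replaced by $(\lambda\gamma,\lambda(\sigma^2+\gamma^2))$.
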